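\documentclass[11pt,reqno]{amsart}
\usepackage[left=2.9cm,right=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\dif}{\textup{d}}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\sing}{\operatorname{sing}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Regularity of stable biharmonic maps to spheres]{Optimal regularity of stable biharmonic maps to high-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that stable stationary biharmonic maps to the round $k$-sphere, and in particular minimizers of the Hessian energy, are smooth outside a set of codimension at least 10 when $k\geq25$. The equator map shows that 10 cannot be improved. For $9\leq k\leq24$ we obtain codimension at least 6, 7 or 8, depending on $k$. Below these dimensions we also prove interior estimates and a Liouville theorem, with no assumption on the energy.
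\end{abstract}
\maketitle

\section{Introduction}\label{s: intro}
\subsection{Main results}
Let $\Omega\subset\R^n$ be open and let $\Sp^k$ be the unit sphere of $\R^{k+1}$. A map $u:\Omega\to\Sp^k$ is (extrinsically) \textbf{biharmonic} if it is a critical point of the Hessian energy $\int_\Omega|\Delta u|^2\dif x$. For smooth maps this means that
$$\Delta^2u=\langle\Delta^2u,u\rangle u.$$

Weak solutions are smooth when $n\leq4$, but even minimizers can be singular when $n\geq5$. M.-C. Hong and C. Wang \cite{HongWang05} and C. Scheven \cite{Scheven} showed that the singular set of a minimizer has dimension at most $n-5$. This cannot be improved for the target $\Sp^4$, where the degree forces point singularities in dimension five.

When $k$ is large, no such topological obstruction is present, and one is left with an analytic question: in which dimension do singularities first appear? The natural candidate for a singularity is the equator map $x\mapsto(x/|x|,0,\dots,0)$. M.-C. Hong and B. Thompson \cite{HongThompson} proved that it is unstable for $5\leq n\leq9$ and minimizing for $n\geq10$. This leaves the five dimensions $5\leq n\leq9$ undecided.

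We answer the question for every $k\geq25$: singularities first appear in dimension ten. For $k\geq9$, put
$$n_k=\begin{cases}
6,&\text{ if }9\leq k\leq10;\\
7,&\text{ if }11\leq k\leq13;\\
8,&\text{ if }14\leq k\leq24;\\
10,&\text{ if }k\geq25.
\end{cases}$$

\begin{thm}\label{thm: main 1}
Let $n\geq5$, $k\geq9$, and let $u\in W^{2,2}_{\rm loc}(\Omega,\Sp^k)$ be a stable stationary biharmonic map. Then the relatively closed set $\sing u$ of points near which $u$ is not smooth satisfies
$$\dim_{\Hau}\sing u\leq n-n_k.$$
It is empty if $n<n_k$ and discrete if $n=n_k$.
\end{thm}

Stability and stationarity are defined in Section \ref{s: pre}. Local minimizers have both properties.

For $k\geq25$ the theorem is optimal in every dimension. Indeed, for $n\geq10$ the map $(x,y)\mapsto(x/|x|,0,\dots,0)$ on $\R^{10}\times\R^{n-10}$ is minimizing, and its singular set has dimension $n-10$; see Appendix \ref{ap: equator}. We do not claim that $n_k$ is optimal for $9\leq k\leq24$, and our method gives nothing for $k\leq8$.

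Stability yields compactness when $k\geq9$, and H. Federer's dimension reduction \cite{Federer} then derives Theorem \ref{thm: main 1} from the following statement about tangent maps.

\begin{thm}\label{thm: main 2}
Let $k\geq9$ and $5\leq n<n_k$. Let $u\in C^\infty(\R^n\setminus\{0\},\Sp^k)$ be a 0-homogeneous biharmonic map which is stable in $\R^n\setminus\{0\}$. Then $u$ is constant.
\end{thm}

In the same range, the regularity comes with universal bounds.

\begin{thm}\label{thm: main 3}
Let $k\geq9$ and $5\leq n<n_k$. Every stable stationary biharmonic map $u:B_r\subset\R^n\to\Sp^k$ satisfies
$$\sup_{B_{r/2}}|\nabla^ju|\leq C(n,k,j)\,r^{-j}\quad\text{for all }j\geq1.$$
In particular, every stable stationary biharmonic map from $\R^n$ to $\Sp^k$ is constant.
\end{thm}

\subsection{History and related results}
The regularity theory of biharmonic maps begins with S.-Y. A. Chang, L. Wang and P. Yang \cite{CWY}. For sphere targets, they proved smoothness in dimension four. In higher dimensions they found a monotonicity formula and showed that stationary maps are smooth outside a closed $\Hau^{n-4}$-null set. G. Angelsberg \cite{Angelsberg} derived the monotonicity formula for stationary maps of class $W^{2,2}$. The partial regularity theorem was extended to all compact targets by C. Wang \cite{Wang}, and M. Struwe \cite{Struwe} gave another proof.

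For minimizers, the bound $n-5$ is due to M.-C. Hong and C. Wang \cite{HongWang05} for $\Sp^k$ with $k\geq4$, and to C. Scheven \cite{Scheven} for all compact targets. C. Breiter and T. Lamm \cite{BreiterLamm} made it quantitative. We know of no published bound better than $n-5$ for maps to spheres.

The corresponding second order problem is now understood. W. J\"ager and H. Kaul \cite{JagerKaul} found that the equator map minimizes the Dirichlet energy exactly when $n\geq7$. R. Schoen and K. Uhlenbeck \cite{SchoenUhlenbeck} and F. Lin and C. Wang \cite{LinWang} proved improved regularity for minimizing and for stable stationary harmonic maps to spheres, using the Bochner formula. X. Li \cite{Li} recently obtained the optimal codimension $\min\{k+1,7\}$ for all $k\geq3$.

Li's work is the starting point of this paper, and we take two ideas from it. The first is to subtract from each conformal vector field of the target a Killing field built from the average of the map. The second is to test only in target directions orthogonal to the first spherical harmonics of the map. His argument uses no Bochner formula, which is what makes it suitable for a fourth order equation. Our proof of compactness adapts the capacity argument of M.-C. Hong and C. Wang \cite{HongWang99} for stable harmonic maps.

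\subsection{Sketch of the proofs}
A 0-homogeneous biharmonic map restricts on $\Sp^{n-1}$ to a critical point of
$$E(u)=\int(|\Delta u|^2+2(n-4)|\nabla u|^2)\dif\sigma,$$
where $\sigma$ is the uniform probability measure. Let $\bar u$ be the average of $u$, and write $\bar u=se$ with $|e|=1$ and $s\geq0$. Put $f=\langle u,e\rangle$. Expanding in spherical harmonics gives
$$E(u)\geq3(n-1)(n-3)(1-s^2).$$
To bound $E(u)$ from above, we test stability with Li's fields $\hat\xi\circ u-(\xi\wedge\bar u)u$, where $\xi$ runs through an orthonormal basis of a $d$-dimensional subspace $L\perp e$. The result is
$$E(u)\leq\frac{n^2(n-4)^2}{16}\int(1-sf)^2\dif\sigma+\frac{(n-4)^2}{2}s^2\int|\nabla f|^2\dif\sigma+\frac1d(\text{error terms}).$$
If $s=0$ and the errors are ignored, these bounds are incompatible precisely for $5\leq n\leq9$. For $n=9$ the two constants are $144$ and $126.5625$, so there is little room.

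Two difficulties arise which are absent for harmonic maps. First, the Killing correction is no longer free. It produces the term $\int|\nabla f|^2$, which would defeat the argument for $n=8,9$ if $f-s$ could be an arbitrary first harmonic with $\int f^2\leq1$. We use the pointwise bound $f\leq1$ to show that a large first harmonic of $f$ forces a large second harmonic (Lemma \ref{lem: first harmonic}).

Second, the error terms are quartic in $\nabla u$. For $n\leq7$ it suffices to take $L=e^\perp$. For $n=8,9$ we take $L$ orthogonal to the first harmonics of $u$ as well. All errors can then be bounded by harmonics of degree at least two, and $d=16$ is enough for the spectral gap to absorb them. This explains the threshold $25=16+9$.

\subsection{Organization of the paper}
Section \ref{s: pre} contains the definitions, the stability inequality for homogeneous maps, and the estimates on spherical harmonic components. Theorem \ref{thm: main 2} is proved in Section \ref{s: part 1} for $n\leq7$ and in Section \ref{s: part 2} for $n=8,9$. Section \ref{s: reduction} establishes compactness and deduces Theorems \ref{thm: main 1} and \ref{thm: main 3}. Appendix \ref{ap: equator} verifies sharpness.

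\section{Preliminaries}\label{s: pre}
Throughout, $n\geq5$. For a function $\varphi$ we write $\nabla\varphi\cdot\nabla u=\sum_i\p_i\varphi\,\p_iu\in\R^{k+1}$. A map $u$ with values in $\Sp^k$ satisfies
\begin{equation}\label{eq: constraint}
\langle u,\p_iu\rangle=0,\qquad|\nabla u|^2=-\langle u,\Delta u\rangle\leq|\Delta u|.
\end{equation}

\subsection{Stable stationary biharmonic maps to spheres}
Let $W^{2,2}_c\cap L^\infty$ denote the bounded, compactly supported maps of class $W^{2,2}$. Such maps satisfy the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq: GN}
\|\nabla w\|_{L^4}^2\leq C\|w\|_{L^\infty}\|\nabla^2w\|_{L^2},
\end{equation}
so the class is closed under products. For $u\in W^{2,2}_{\rm loc}(\Omega,\Sp^k)$ and $X,Y\in W^{2,2}_c\cap L^\infty(\Omega,\R^{k+1})$, set
$$I_u(X,Y)=\int_\Omega\big(\langle\Delta X,\Delta Y\rangle-\langle\Delta u,\Delta(\langle X,Y\rangle u)\rangle\big)\dif x.$$
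We call $X$ \textbf{tangential} if $\langle X,u\rangle=0$ almost everywhere. In that case
$$u_t:=\frac{u+tX}{|u+tX|}=u+tX-\frac{t^2}2|X|^2u+O(t^3),$$
and $I_u(X,X)$ is the second derivative of $\frac12\int|\Delta u_t|^2$ at $t=0$.

\begin{defn}
A map $u\in W^{2,2}_{\rm loc}(\Omega,\Sp^k)$ is \textbf{weakly biharmonic} if $\int\langle\Delta u,\Delta X\rangle=0$ for all tangential $X\in W^{2,2}_c\cap L^\infty$. Such a map is
\begin{enumerate}
\item \textbf{stationary}, if the first variation of the Hessian energy along $u\circ(\mathrm{id}+tZ)$ vanishes for every $Z\in C_c^\infty(\Omega,\R^n)$;
\item \textbf{stable}, if $I_u(X,X)\geq0$ for all tangential $X\in W^{2,2}_c\cap L^\infty$.
\end{enumerate}
\end{defn}

The next identity holds in $\R^n$ and on $\Sp^{n-1}$ alike.

\begin{lem}\label{lem: product}
If $|u|=1$ and $\varphi$ is a real function, both locally in $W^{2,2}\cap L^\infty$, then
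$$|\Delta(\varphi u)|^2-\langle\Delta u,\Delta(\varphi^2u)\rangle=|\Delta\varphi|^2+4|\nabla\varphi\cdot\nabla u|^2+2|\nabla u|^2|\nabla\varphi|^2.$$
\end{lem}
\begin{proof}
Put $R=2\nabla\varphi\cdot\nabla u+(\Delta\varphi)u$. Then
$$\Delta(\varphi u)=\varphi\Delta u+R,\qquad\Delta(\varphi^2u)=\varphi^2\Delta u+2\varphi R+2|\nabla\varphi|^2u.$$
So the left side equals $|R|^2-2|\nabla\varphi|^2\langle u,\Delta u\rangle$, and we conclude by \eqref{eq: constraint}.
\end{proof}

We use two known results, only in Section \ref{s: reduction}.

\begin{prop}[Monotonicity formula \cite{CWY,Angelsberg}]\label{prop: monotonicity}
Let $u$ be stationary biharmonic in $B_{2R}\subset\R^n$. Write $\p_X=x\cdot\nabla$ and
$$\Phi(r)=r^{4-n}\int_{B_r}|\Delta u|^2+r^{3-n}\int_{\p B_r}\big(\p_X|\nabla u|^2+4|\nabla u|^2-4r^{-2}|\p_Xu|^2\big).$$
Then for almost all $0<r_1<r_2<R$,
$$\Phi(r_2)-\Phi(r_1)=4\int_{B_{r_2}\setminus B_{r_1}}\left(\frac{|\nabla\p_Xu|^2}{|x|^{n-2}}+(n-2)\frac{|\p_Xu|^2}{|x|^n}\right)\dif x.$$
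\end{prop}

\begin{prop}[$\epsilon$-regularity \cite{CWY,Wang}, {\cite[Section 2]{Scheven}}]\label{prop: epsilon}
There are $\epsilon_0>0$ and $\theta\in(0,1)$, depending on $n$ and $k$, with the following property. If $u:B_r\to\Sp^k$ is stationary biharmonic and $r^{4-n}\int_{B_r}|\nabla^2u|^2\leq\epsilon_0$, then $u$ is smooth in $B_{\theta r}$, and $|\nabla^ju|\leq C(n,k,j)r^{-j}$ there for every $j$.
\end{prop}

The usual statement also asks that $r^{4-n}\int_{B_r}|\nabla u|^4$ or $r^{2-n}\int_{B_r}|\nabla u|^2$ be small. For sphere targets this is automatic by \eqref{eq: constraint}.

\subsection{The stability inequality for homogeneous maps}\label{ss: stability}
From here to the end of Section \ref{s: part 2}, $u\in C^\infty(\Sp^{n-1},\Sp^k)$ is the restriction of a 0-homogeneous map $\tilde u$ which is biharmonic and stable in $\R^n\setminus\{0\}$. Unless otherwise indicated, derivatives are taken on $\Sp^{n-1}$, integrals are taken with respect to the uniform probability measure $\sigma$, and $\|\cdot\|$ is the $L^2(\sigma)$ norm. We set
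$$m=n-1,\qquad a=\frac{n(n-4)}4,\qquad b=\frac{(n-4)^2}2,\qquad c=2(n-4),$$
so that $2a=b+c$. We also set
$$P=\Delta^2-c\Delta,\qquad E(w)=\int\langle Pw,w\rangle=\int(|\Delta w|^2+c|\nabla w|^2).$$

In polar coordinates $\Delta_{\R^n}^2\tilde u=r^{-4}Pu$. The equation for $\tilde u$ therefore reads
\begin{equation}\label{eq: EL}
Pu=\Lambda u,\qquad\Lambda:=\langle Pu,u\rangle.
\end{equation}
On $C^\infty(\Sp^{n-1},\R^{k+1})$ consider the symmetric form
$$Q(Y,Z)=\int\big(\langle PY,Z\rangle-\Lambda\langle Y,Z\rangle\big).$$
By \eqref{eq: EL}, $Au$ lies in the kernel of $Q$ for every constant matrix $A$.

The following proposition is proved by the radial cutoff argument used in \cite{SchoenUhlenbeck} for harmonic maps.

\begin{prop}\label{prop: stable inequality}
If $Y$ is smooth and $\langle Y,u\rangle=0$, then
$$Q(Y,Y)+b\int|\nabla Y|^2+a^2\int|Y|^2\geq0.$$
\end{prop}
\begin{proof}
Fix a nonzero $\chi\in C_c^\infty(\R)$ and let $X(r\omega)=r^{(4-n)/2}\chi(R^{-1}\log r)Y(\omega)$. As $R\to\infty$,
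$$\Delta_{\R^n}X=r^{-n/2}\big(\chi(R^{-1}\log r)(\Delta-a)Y+O(R^{-1})\big),$$
and the support of $X$ has length $O(R)$ in the variable $\log r$. Also
$$I_{\tilde u}(X,X)=\int_{\R^n}\big(|\Delta_{\R^n}X|^2-r^{-4}\Lambda|X|^2\big)\dif x.$$
Dividing $I_{\tilde u}(X,X)\geq0$ by $R$ and passing to the limit gives $\int|(\Delta-a)Y|^2\geq\int\Lambda|Y|^2$. Finally, $(\Delta-a)^2=P-b\Delta+a^2$.
\end{proof}

Write
$$\bar u=\int u=se,\qquad s=|\bar u|,\qquad f=\langle u,e\rangle,\qquad V=\|u-\bar u\|^2=1-s^2,$$
where $e$ is a unit vector, chosen arbitrarily if $s=0$. Define
$$N=a^2\int(1-sf)^2+bs^2\int|\nabla f|^2.$$
For a subspace $L\subset\R^{k+1}$, let $u_L$ be the orthogonal projection of $u$ to $L$. The next result is the fourth order counterpart of the subspace inequality in \cite[Section 2]{Li}.

\begin{prop}\label{prop: control wrt L}
For every $d$-dimensional subspace $L\subset e^\perp$,
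\begin{equation}\label{eq: control wrt L}
\begin{aligned}
d\,(E(u)-N)\leq{}&3E(u_L)+6\int|\nabla u|^2|\nabla u_L|^2-a^2V\int|u_L|^2\\
&+b\int\Big(|u-\bar u|^2|\nabla u_L|^2+|u_L|^2|\nabla u|^2+s\,\nabla|u_L|^2\cdot\nabla f\Big).
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
Let $\xi\in L$ be a unit vector and $\varphi=\langle u,\xi\rangle$. The conformal field in the direction $\xi$ is $\hat\xi\circ u=\xi-\varphi u$, and the Killing field we subtract is $(\xi\wedge\bar u)u=sf\xi-\varphi\bar u$. Their difference is
$$Y=(1-sf)\xi-\varphi(u-\bar u),$$
which is orthogonal to $u$.

By \eqref{eq: EL}, $\int\Lambda=E(u)$ and $\int\Lambda\varphi^2=E(\varphi)$. Hence $Q(\xi,\xi)=-E(u)$ and $Q(\xi,\varphi u)=-E(\varphi)$. Next, $\int\Lambda\varphi^2=\int\langle Pu,\varphi^2u\rangle$ and $|\nabla(\varphi u)|^2-\langle\nabla u,\nabla(\varphi^2u)\rangle=|\nabla\varphi|^2$. So Lemma \ref{lem: product} gives
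$$Q(\varphi u,\varphi u)=E(\varphi)+\int\big(4|\nabla\varphi\cdot\nabla u|^2+2|\nabla u|^2|\nabla\varphi|^2\big).$$
The Killing field lies in the kernel of $Q$, and therefore
\begin{equation}\label{eq: QY}
Q(Y,Y)=Q(\xi-\varphi u,\xi-\varphi u)\leq-E(u)+3E(\varphi)+6\int|\nabla u|^2|\nabla\varphi|^2.
\end{equation}

We have $\langle\xi,u-\bar u\rangle=\varphi$, $|u-\bar u|^2=1-2sf+s^2$ and $\langle u-\bar u,\p_iu\rangle=-s\p_if$. Since $\p_iY=-s(\p_if)\xi-(\p_i\varphi)(u-\bar u)-\varphi\p_iu$, we find
\begin{equation}\label{eq: norms of Y}
\begin{aligned}
|Y|^2&=(1-sf)^2-V\varphi^2,\\
|\nabla Y|^2&=s^2|\nabla f|^2+|u-\bar u|^2|\nabla\varphi|^2+\varphi^2|\nabla u|^2+2s\varphi\,\nabla\varphi\cdot\nabla f.
\end{aligned}
\end{equation}
Insert \eqref{eq: QY} and \eqref{eq: norms of Y} in Proposition \ref{prop: stable inequality}, and sum over an orthonormal basis of $L$.
\end{proof}

\subsection{Spherical harmonic components}\label{ss: harmonics}
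The eigenvalues of $-\Delta$ on $\Sp^{n-1}$ are $\lambda_l=l(l+n-2)$. In particular $\lambda_1=m$ and $\lambda_2=2n$. Let $w_l$ denote the component of degree $l$ of a function $w$, and put
$$V_l=\|u_l\|^2,\qquad v_l=\|f_l\|^2\leq V_l,\qquad\mu(\lambda)=\lambda^2+c\lambda.$$
Then
\begin{equation}\label{eq: expansions}
V=\sum_{l\geq1}V_l,\qquad E(u)=\sum_{l\geq1}\mu(\lambda_l)V_l,\qquad N=a^2V^2+s^2\sum_{l\geq1}(b\lambda_l+a^2)v_l.
\end{equation}
The first component has the form $u_1(x)=\mathscr H_ux$, where $\mathscr H_u$ is a $(k+1)\times n$ matrix. It is called the first harmonic coefficient matrix in \cite{Li}.

The dangerous term in $N$ is the one containing $v_1$. The constraint $f\leq1$ limits its size.

\begin{lem}\label{lem: first harmonic}
If $n\leq9$, then $v_1\leq\frac13V+\frac76(1-s)^2$.
\end{lem}
\begin{proof}
After a rotation, $f_1$ is a multiple of $x_1$. Since $\int x_1^2=1/n$, we have $v_1=n(\int fx_1)^2$. The function $1-f$ is nonnegative and has mean $1-s$. By the Cauchy--Schwarz inequality,
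$$v_1=n\left(\int(1-f)x_1\right)^2\leq(1-s)\int(1-f)\,nx_1^2=(1-s)^2-(1-s)\int f\,(nx_1^2-1).$$
The function $nx_1^2-1$ is a spherical harmonic of degree two. As $\int x_1^4=\frac3{n(n+2)}$, its squared norm is $\frac{2(n-1)}{n+2}\leq\frac32$. Using also $v_1+v_2\leq V$, we get
$$v_1\leq(1-s)^2+(1-s)\sqrt{\tfrac32v_2}\leq\frac74(1-s)^2+\frac{v_2}2\leq\frac74(1-s)^2+\frac{V-v_1}2.$$
Rearranging gives the claim.
\end{proof}

Define
$$B=bm,\qquad T_0=a^2+\frac B6,\qquad T_1=\frac{5B}6,\qquad T=(1-s^2)T_0+s^2T_1.$$
The values that we need are listed below.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
n&a^2&b&c&B&T_0&T_1&\mu(m)\\\hline
5&25/16&1/2&2&2&91/48&5/3&24\\
6&9&2&4&10&32/3&25/3&45\\
7&441/16&9/2&6&27&513/16&45/2&72\\
8&64&8&8&56&220/3&140/3&105\\
9&2025/16&25/2&10&100&6875/48&250/3&144
\end{array}$$

\begin{prop}\label{prop: bound for N}
If $5\leq n\leq9$ and $u$ is not constant, then
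$$N<T_0V_1+\sum_{l\geq2}\big(TV_l+s^2(b\lambda_l+a^2)v_l\big).$$
\end{prop}
\begin{proof}
Since $u$ is not constant, $s<1$. We first claim that
\begin{equation}\label{eq: v1}
\frac53s^2v_1<\left(\frac16+\frac23s^2\right)V.
\end{equation}
By Lemma \ref{lem: first harmonic} and $V=(1-s)(1+s)$, it suffices to check that
$$35s^2(1-s)<(3+2s^2)(1+s).$$
For $s\leq\frac12$, the left side is at most $\frac{35}4s<3+3s$. For $s\geq\frac12$, the left side is at most $35\cdot\frac4{27}<\frac{21}4$, while the right side is at least $\frac{21}4$. This proves \eqref{eq: v1}.

The table shows that $a^2\geq\frac23B$. So by \eqref{eq: v1} and $v_1\leq V_1$,
$$s^2(B+a^2)v_1<s^2\left(a^2-\frac23B\right)V_1+B\left(\frac16+\frac23s^2\right)V.$$
Insert this in the formula \eqref{eq: expansions} for $N$, and use the identities
$$a^2V+B\left(\frac16+\frac23s^2\right)=T,\qquad T+s^2\left(a^2-\frac23B\right)=T_0.\qedhere$$
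\end{proof}

\section{Nonexistence of stable tangent maps, when \texorpdfstring{$n\leq7$}{n<=7}}\label{s: part 1}
In low dimensions it is enough to test in all directions orthogonal to $e$.

\begin{thm}\label{thm: part 1}
Let $u:\Sp^{n-1}\to\Sp^k$ be as in Section \ref{ss: stability}. Suppose that $n=5$ and $k\geq9$, or $n=6$ and $k\geq11$, or $n=7$ and $k\geq14$. Then $u$ is constant.
\end{thm}
\begin{proof}
Apply Proposition \ref{prop: control wrt L} with $L=e^\perp$ and $d=k$. Here $|u_L|^2=1-f^2$ and $|\nabla u_L|^2=|\nabla u|^2-|\nabla f|^2$. So the integrand in the second line of \eqref{eq: control wrt L} equals
$$\big(2+2s^2-(s+f)^2\big)|\nabla u|^2-(1+s^2)|\nabla f|^2\leq4|\nabla u|^2.$$
Moreover $E(u_L)\leq E(u)$, and $|\nabla u|^4\leq|\Delta u|^2$ by \eqref{eq: constraint}. Hence
$$k(E(u)-N)\leq3E(u)+6\int|\Delta u|^2+4b\int|\nabla u|^2.$$
In terms of spherical harmonics, this says that
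\begin{equation}\label{eq: averaged}
\sum_{l\geq1}\nu_k(\lambda_l)V_l\leq N,\qquad\text{where }\nu_k(\lambda)=\mu(\lambda)-\frac{3\mu(\lambda)+6\lambda^2+4b\lambda}k.
\end{equation}

We claim that
\begin{equation}\label{eq: numerical 1}
\nu_k(\lambda)\geq T_0\ \text{ for }\lambda\geq m,\qquad\nu_k(\lambda)-b\lambda-a^2\geq T_1\ \text{ for }\lambda\geq2n.
\end{equation}
Since $\nu_k$ increases with $k$, only the smallest $k$ has to be checked for each $n$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|c|cc|cc}
n&k&\nu_k(\lambda)&\nu_k(m)&T_0&\nu_k(2n)-2nb-a^2&T_1\\\hline
5&9&10\lambda/9&40/9&91/48&655/144&5/3\\
6&11&(2\lambda^2+24\lambda)/11&170/11&32/3&213/11&25/3\\
7&14&(5\lambda^2+48\lambda)/14&234/7&513/16&439/16&45/2
\end{array}$$
In each row both $\nu_k(\lambda)$ and $\nu_k(\lambda)-b\lambda$ are increasing for $\lambda\geq m$. So the table proves \eqref{eq: numerical 1}.

Taking a convex combination of the two inequalities in \eqref{eq: numerical 1}, we obtain
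$$\nu_k(\lambda_l)\geq T+s^2(b\lambda_l+a^2)\quad\text{for }l\geq2.$$
Since also $\nu_k(\lambda_1)\geq T_0$ and $v_l\leq V_l$, inequality \eqref{eq: averaged} contradicts Proposition \ref{prop: bound for N} unless $u$ is constant.
\end{proof}

\section{Nonexistence of stable tangent maps, when \texorpdfstring{$n=8,9$}{n=8,9}}\label{s: part 2}
For $n=9$ we have $\mu(m)-T_0<1$, so almost no error can be afforded on the first harmonics. We choose $L$ so that there is none.

\begin{thm}\label{thm: part 2}
Let $u:\Sp^{n-1}\to\Sp^k$ be as in Section \ref{ss: stability}. Suppose that $n\in\{8,9\}$ and $k\geq25$. Then $u$ is constant.
\end{thm}

The space $\R e+\operatorname{Im}\mathscr H_u$ has dimension at most $n+1\leq10$, and $k+1\geq26$. Fix a $16$-dimensional subspace $L$ orthogonal to it. Then $u_L$ contains only harmonics of degree at least two. Put
$$z_l=\|(u_L)_l\|^2,\qquad\rho=-\Delta u-m(u-\bar u).$$
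Since $L\perp e$ and $\lambda_2-m=n+1$, we have
\begin{equation}\label{eq: rho}
v_l+z_l\leq V_l,\qquad\|\rho\|^2=\sum_{l\geq2}(\lambda_l-m)^2V_l,\qquad\|u_L\|\leq\frac{\|\rho\|}{n+1}.
\end{equation}

\begin{lem}\label{lem: errors}
With this choice of $L$,
$$16(E(u)-N)\leq\sum_{l\geq2}\big(\alpha_s(\lambda_l)z_l+\beta_s(\lambda_l)V_l\big),$$
where
$$\alpha_s(\lambda)=3\mu(\lambda)+\big(6m(3+s^2)+2b(1+s^2)\big)\lambda,\qquad\beta_s(\lambda)=\frac{63+5s^2}8(\lambda-m)^2.$$
\end{lem}
\begin{proof}
We estimate the terms of \eqref{eq: control wrt L} in turn. Let $M=m(1+s)$. By \eqref{eq: constraint},
$$|\nabla u|^2=m(1-sf)+\langle u,\rho\rangle\leq M+|\rho|.$$
At points where $|\nabla u|^2\geq2M$, it follows that
$$(|\nabla u|^2-2M)|\nabla u_L|^2\leq(|\nabla u|^2-2M)|\nabla u|^2\leq(|\nabla u|^2-M)^2\leq|\rho|^2.$$
At all other points the left side is nonpositive. Thus
\begin{equation}\label{eq: quartic}
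6\int|\nabla u|^2|\nabla u_L|^2\leq12m(1+s)\int|\nabla u_L|^2+6\|\rho\|^2.
\end{equation}

Next, we integrate by parts and use $\langle u+\bar u,u-\bar u\rangle=V$ to get
$$\int\big(|u_L|^2|\nabla u|^2+s\,\nabla|u_L|^2\cdot\nabla f\big)=\int|u_L|^2\langle u+\bar u,-\Delta u\rangle=\int|u_L|^2\big(mV+\langle u+\bar u,\rho\rangle\big).$$
For $n=8,9$ we have $bm\leq a^2$ and $b\leq\frac54(n+1)$. Since $|u_L|\leq1$, \eqref{eq: rho} gives
\begin{equation}\label{eq: lower order}
\begin{aligned}
b\int\big(|u_L|^2|\nabla u|^2+s\,\nabla|u_L|^2\cdot\nabla f\big)-a^2V\int|u_L|^2&\leq b(1+s)\|u_L\|\|\rho\|\\
&\leq\frac54(1+s)\|\rho\|^2.
\end{aligned}
\end{equation}

Finally, $|u-\bar u|\leq1+s$. Combining this with \eqref{eq: control wrt L}, \eqref{eq: quartic} and \eqref{eq: lower order},
$$16(E(u)-N)\leq3E(u_L)+\big(12m(1+s)+b(1+s)^2\big)\int|\nabla u_L|^2+\Big(6+\frac54(1+s)\Big)\|\rho\|^2.$$
Now use $1+s\leq\frac12(3+s^2)$ and $(1+s)^2\leq2(1+s^2)$, and expand in spherical harmonics.
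\end{proof}

\begin{lem}\label{lem: numerical 2}
For $n\in\{8,9\}$, $s\in[0,1]$ and $\lambda\geq2n$,
$$16\mu(\lambda)-\beta_s(\lambda)-\max\big\{\alpha_s(\lambda),\,16s^2(b\lambda+a^2)\big\}\geq16T.$$
\end{lem}
\begin{proof}
The left side is concave in $s^2$ and the right side is affine in $s^2$. So it is enough to consider $s=0$ and $s=1$. We must show that $F_0\geq16T_0$, $F_1\geq16T_1$ and $G\geq16T_1$, where
$$F_0=16\mu-\beta_0-\alpha_0,\qquad F_1=16\mu-\beta_1-\alpha_1,\qquad G=16\mu-\beta_1-16(b\lambda+a^2).$$
These polynomials are as follows.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c}
n&\text{polynomial}&\text{value at }\lambda=2n&\text{required bound}\\\hline
&F_0=(41\lambda^2+578\lambda-3087)/8&2082.125&3520/3\\
8&F_1=(9\lambda^2+46\lambda-833)/2&1103.5&2240/3\\
&G=(15\lambda^2+238\lambda-2881)/2&2383.5&2240/3\\\hline
&F_0=(41\lambda^2+696\lambda-4032)/8&2722.5&6875/3\\
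9&F_1=(9\lambda^2+48\lambda-1088)/2&1346&4000/3\\
&G=(15\lambda^2+192\lambda-5138)/2&1589&4000/3
\end{array}$$
Each is increasing for $\lambda>0$ and exceeds the required bound at $\lambda=2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: part 2}]
Lemma \ref{lem: errors} and \eqref{eq: expansions} give
$$N\geq\mu(m)V_1+\frac1{16}\sum_{l\geq2}\Big(\big(16\mu(\lambda_l)-\beta_s(\lambda_l)\big)V_l-\alpha_s(\lambda_l)z_l\Big).$$
By the table in Section \ref{ss: harmonics}, $\mu(m)\geq T_0$. For $l\geq2$, Lemma \ref{lem: numerical 2} and $v_l+z_l\leq V_l$ show that
$$\big(16\mu(\lambda_l)-\beta_s(\lambda_l)\big)V_l\geq16TV_l+\alpha_s(\lambda_l)z_l+16s^2(b\lambda_l+a^2)v_l.$$
Therefore
$$N\geq T_0V_1+\sum_{l\geq2}\big(TV_l+s^2(b\lambda_l+a^2)v_l\big).$$
By Proposition \ref{prop: bound for N}, $u$ is constant.
\end{proof}

Theorems \ref{thm: part 1} and \ref{thm: part 2} together prove Theorem \ref{thm: main 2}.

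\section{Compactness and dimension reduction}\label{s: reduction}
We return to maps defined on $\Omega\subset\R^n$. Throughout this section $k\geq9$, and constants depend only on $n$ and $k$. The first step is to bound the energy by capacity.

\begin{lem}\label{lem: capacity}
Let $u:\Omega\to\Sp^k$ be a stable weakly biharmonic map. If $\zeta\in C_c^\infty(\Omega)$ satisfies $0\leq\zeta\leq1$ and equals $1$ on an open set $U$, then
$$\int_U|\nabla^2u|^2\leq C\int_\Omega|\nabla^2\zeta|^2.$$
In particular,
\begin{equation}\label{eq: Morrey}
r^{4-n}\int_{B_r(x)}|\nabla^2u|^2+r^{2-n}\int_{B_r(x)}|\nabla u|^2\leq C\quad\text{whenever }B_{2r}(x)\subset\Omega.
\end{equation}
\end{lem}
\begin{proof}
Let $\eta=\zeta^2$ and put
$$W=\int|\Delta(\eta u)|^2,\quad H=\int|\Delta\eta|^2,\quad J=\int\langle\Delta u,\Delta(\eta^2u)\rangle,\quad K=\int|\nabla u|^2|\nabla\eta|^2.$$
Lemma \ref{lem: product} gives $J\geq W-H-6K$.

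Let $\xi_1,\dots,\xi_{k+1}$ be the standard basis of $\R^{k+1}$ and $u^j=\langle u,\xi_j\rangle$. From $\sum_j(u^j)^2=1$ we get
$$\sum_jI_u(\eta\xi_j,\eta\xi_j)=(k+1)(H-J),\qquad\sum_jI_u(\eta\xi_j,\eta u^ju)=H-J.$$
Lemma \ref{lem: product} with $\varphi=\eta u^j$ gives
$$\sum_jI_u(\eta u^ju,\eta u^ju)\leq W+6\int|\nabla u|^2|\nabla(\eta u)|^2=W+6K+6\int\eta^2|\nabla u|^4.$$
Testing stability with the tangential fields $\eta(\xi_j-u^ju)$ and summing over $j$, we obtain
$$0\leq(k-1)(H-J)+W+6K+6\int\eta^2|\nabla u|^4.$$
Together with the lower bound for $J$, this yields
$$(k-2)W\leq2(k-1)H+6kK+6\int\eta^2|\nabla u|^4.$$

By \eqref{eq: constraint}, $\eta|\nabla u|^2=\Delta\eta-\langle u,\Delta(\eta u)\rangle$, so its $L^2$ norm is at most $\sqrt W+\sqrt H$. Consequently
$$K=4\int\eta|\nabla u|^2|\nabla\zeta|^2\leq4(\sqrt W+\sqrt H)\|\nabla\zeta\|_{L^4}^2,$$
and
$$(k-8)W\leq C(\sqrt W+\sqrt H)\big(\sqrt H+\|\nabla\zeta\|_{L^4}^2\big).$$
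Since $k\geq9$, it follows that $W\leq C(H+\|\nabla\zeta\|_{L^4}^4)$. By \eqref{eq: GN} this is at most $C\int|\nabla^2\zeta|^2$. As $W=\int|\nabla^2(\eta u)|^2$, the first assertion follows. For \eqref{eq: Morrey}, take a standard cutoff function and use \eqref{eq: constraint}.
\end{proof}

We will use the following fact from potential theory \cite[Theorem 5.1.9 and Section 3.3]{AdamsHedberg}. A compact set $S\subset\Omega$ with $\Hau^{n-4}(S)<\infty$ has zero $W^{2,2}$-capacity. That is, there are functions $\zeta\in C_c^\infty(\Omega)$ with $0\leq\zeta\leq1$, equal to $1$ near $S$, whose $W^{2,2}$ norm is arbitrarily small.

\begin{prop}\label{prop: compactness}
Every sequence of stable stationary biharmonic maps $u_i:\Omega\to\Sp^k$ has a subsequence converging strongly in $W^{2,2}_{\rm loc}$ to a stable stationary biharmonic map $u$. If $x_i\in\sing u_i$ and $x_i\to x\in\Omega$, then $x\in\sing u$. Near every point outside $\sing u$, the convergence is smooth.
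\end{prop}
\begin{proof}
By \eqref{eq: Morrey}, after passing to a subsequence we may assume that $u_i\to u$ weakly in $W^{2,2}_{\rm loc}$ and almost everywhere, and that $|\nabla^2u_i|^2\dif x$ converges to a Radon measure $\tau$. Let $\Sigma$ be the set of $x\in\Omega$ such that
$$\tau(\overline{B_r(x)})\geq\epsilon_0r^{n-4}\quad\text{for all }r<\operatorname{dist}(x,\p\Omega).$$
This set is relatively closed, and by Vitali's covering lemma it has locally finite $\Hau^{n-4}$-measure. By Proposition \ref{prop: epsilon}, $u_i\to u$ smoothly on compact subsets of $\Omega\setminus\Sigma$.

Let $S\subset\Omega$ be compact and $\delta>0$. Since $S\cap\Sigma$ has zero capacity, Lemma \ref{lem: capacity} provides an open set $U\supset S\cap\Sigma$ with $\int_U|\nabla^2u_i|^2\leq\delta$ for all $i$. The same bound holds for $u$. The convergence is smooth on the compact set $S\setminus U$, so
$$\limsup_{i\to\infty}\int_S|\nabla^2(u_i-u)|^2\leq4\delta.$$
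Hence $u_i\to u$ strongly in $W^{2,2}_{\rm loc}$, and by \eqref{eq: GN} also in $W^{1,4}_{\rm loc}$.

Stationarity is a quadratic identity in $\nabla u$ and $\nabla^2u$, so it passes to the limit. If $X\in W^{2,2}_c\cap L^\infty$ is tangential for $u$, then $X_i=X-\langle X,u_i\rangle u_i$ is tangential for $u_i$. By the product rule and dominated convergence, $X_i\to X$ and $|X_i|^2u_i\to|X|^2u$ in $W^{2,2}$. So $u$ is weakly biharmonic and stable.

Finally, let $x\notin\sing u$. Then $r^{4-n}\int_{B_r(x)}|\nabla^2u|^2<\epsilon_0$ for some $r>0$, and the same holds for $u_i$ when $i$ is large. Proposition \ref{prop: epsilon} gives uniform bounds for all derivatives of $u_i$ in $B_{\theta r}(x)$. This proves the last two assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main 1}]
\emph{Step 1: tangent maps.} Let $x_0\in\Omega$ and $r_i\to0$. By Proposition \ref{prop: compactness}, a subsequence of $u(x_0+r_i\,\cdot)$ converges strongly to a stable stationary biharmonic map $\phi:\R^n\to\Sp^k$. If $x_0\in\sing u$, then $0\in\sing\phi$.

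By \eqref{eq: Morrey}, the function $\Phi$ of Proposition \ref{prop: monotonicity}, centered at $x_0$, satisfies $\int_{r/2}^r|\Phi(t)|\dif t\leq Cr$ for small $r$. The monotonicity formula therefore shows that $|x-x_0|^{-n}|(x-x_0)\cdot\nabla u|^2$ is integrable near $x_0$. Hence $\phi$ is 0-homogeneous.

Suppose moreover that $u$ is itself 0-homogeneous and invariant under translations along a subspace $\Pi$, and that $x_0\notin\Pi$. Passing to the limit in $x\cdot\nabla u=0$ gives $x_0\cdot\nabla\phi=0$. So $\phi$ is invariant along $\Pi\oplus\R x_0$.

\emph{Step 2: singular cylinders.} We claim that if a 0-homogeneous stable stationary biharmonic map $\phi$ is invariant along $\Pi$ and $\sing\phi\neq\emptyset$, then $\dim\Pi\leq n-n_k$.

By blowing up repeatedly at singular points outside $\Pi$, which enlarges $\Pi$, we may assume that $\sing\phi=\Pi$. Write $\phi(x,y)=\phi_0(x)$ on $\R^p\times\Pi$, where $p=n-\dim\Pi$. Then $\phi_0$ is nonconstant and 0-homogeneous, and it is smooth and biharmonic in $\R^p\setminus\{0\}$. Since $\phi\in W^{1,4}_{\rm loc}$, we must have $p\geq5$.

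Let $X\in C_c^\infty(\R^p\setminus\{0\},\R^{k+1})$ be tangential for $\phi_0$, and let $\chi\in C_c^\infty(\Pi)$ be nonzero. For $X_R(x,y)=\chi(y/R)X(x)$ we have
$$0\leq R^{p-n}I_\phi(X_R,X_R)\longrightarrow\|\chi\|_{L^2}^2\,I_{\phi_0}(X,X)\quad\text{as }R\to\infty.$$
So $\phi_0$ is stable in $\R^p\setminus\{0\}$. Theorem \ref{thm: main 2} now gives $p\geq n_k$, which proves the claim.

\emph{Step 3: dimension reduction.} We follow Federer's argument \cite{Federer}; see also \cite[Appendix A]{Simon}. Suppose that $\Hau^\gamma(\sing u)>0$ for some $\gamma\geq0$. At $\Hau^\gamma$-almost every point of $\sing u$, the $\gamma$-dimensional Hausdorff content of $\sing u$ has positive upper density. Blow up at such a point along suitable radii. The singular set is upper semicontinuous by Proposition \ref{prop: compactness}, so the tangent map $\phi$ satisfies $\Hau^\gamma(\sing\phi)>0$.

As long as the invariant subspace $\Pi$ of $\phi$ has dimension less than $\gamma$, we can repeat this at a point outside $\Pi$, which increases $\dim\Pi$ by Step 1. After finitely many steps $\dim\Pi\geq\gamma$, and Step 2 gives $\gamma\leq n-n_k$. This proves the dimension bound. Taking $\gamma=0$ shows that $\sing u$ is empty when $n<n_k$.

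Finally, suppose that $n=n_k$ and that singular points $x_i\neq x_0$ converge to $x_0\in\Omega$. Blowing up at $x_0$ with $r_i=|x_i-x_0|$ produces a tangent map which is singular at a unit vector. Blowing up again at that vector produces a singular map with $\dim\Pi\geq1$. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main 3}]
By scaling, we may take $r=1$. If the estimate fails for some $j$, there are stable stationary biharmonic maps $u_i$ on $B_1$ and points $x_i\in B_{1/2}$ with $|\nabla^ju_i(x_i)|\to\infty$. By Proposition \ref{prop: compactness}, a subsequence converges to a stable stationary biharmonic map, and this map is smooth by Theorem \ref{thm: main 1}. The convergence is then smooth on $\overline{B_{1/2}}$, a contradiction. For a map defined on $\R^n$, take $j=1$ and let $r\to\infty$.
\end{proof}

\appendix
\section{Minimality of the equator map}\label{ap: equator}
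The following is due to M.-C. Hong and B. Thompson \cite{HongThompson} for $n=10$. We include the short argument, which also covers the cylindrical extension.

\begin{prop}
Let $n\geq10$ and $k\geq9$. The map $u_*(x,y)=(x/|x|,0,\dots,0)$ from $\R^{10}\times\R^{n-10}$ to $\Sp^k$ minimizes the Hessian energy under compactly supported perturbations.
\end{prop}
\begin{proof}
We have $u_*\in W^{2,2}_{\rm loc}$, and $\Delta^2u_*=189|x|^{-4}u_*$ in the sense of distributions. Let $u_*+w$ take values in $\Sp^k$, where $w\in W^{2,2}$ has compact support. Then $2\langle u_*,w\rangle=-|w|^2$, so
$$\int\big(|\Delta(u_*+w)|^2-|\Delta u_*|^2\big)=\int\left(|\Delta w|^2-189\frac{|w|^2}{|x|^4}\right).$$
Plancherel's theorem and Rellich's inequality in $\R^{10}$ give
$$\int|\Delta w|^2\geq\int|\Delta_xw|^2\geq225\int\frac{|w|^2}{|x|^4}.$$
Hence the difference of the energies is nonnegative.
\end{proof}

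\begin{thebibliography}{99}
\bibitem{AdamsHedberg} D. R. Adams and L. I. Hedberg, \emph{Function spaces and potential theory}, Grundlehren Math. Wiss. 314, Springer, 1996.
\bibitem{Angelsberg} G. Angelsberg, A monotonicity formula for stationary biharmonic maps, \emph{Math. Z.} 252 (2006), 287--293.
\bibitem{BreiterLamm} C. Breiter and T. Lamm, Quantitative stratification and higher regularity for biharmonic maps, \emph{Manuscripta Math.} 148 (2015), 379--398.
\bibitem{CWY} S.-Y. A. Chang, L. Wang and P. C. Yang, A regularity theory of biharmonic maps, \emph{Comm. Pure Appl. Math.} 52 (1999), 1113--1137.
\bibitem{Federer} H. Federer, The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension, \emph{Bull. Amer. Math. Soc.} 76 (1970), 767--771.
\bibitem{HongThompson} M.-C. Hong and B. Thompson, Stability of the equator map for the Hessian energy, \emph{Proc. Amer. Math. Soc.} 135 (2007), 3163--3170.
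\bibitem{HongWang99} M.-C. Hong and C. Wang, On the singular set of stable-stationary harmonic maps, \emph{Calc. Var. Partial Differential Equations} 9 (1999), 141--156.
\bibitem{HongWang05} M.-C. Hong and C. Wang, Regularity and relaxed problems of minimizing biharmonic maps into spheres, \emph{Calc. Var. Partial Differential Equations} 23 (2005), 425--450.
\bibitem{JagerKaul} W. J\"ager and H. Kaul, Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems, \emph{J. Reine Angew. Math.} 343 (1983), 146--161.
\bibitem{Li} X. Li, Optimal regularity of stable harmonic maps to spheres, arXiv:2608.20272 (2026).
\bibitem{LinWang} F. Lin and C. Wang, Stable stationary harmonic maps to spheres, \emph{Acta Math. Sin. (Engl. Ser.)} 22 (2006), 319--330.
\bibitem{Scheven} C. Scheven, Dimension reduction for the singular set of biharmonic maps, \emph{Adv. Calc. Var.} 1 (2008), 53--91.
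\bibitem{SchoenUhlenbeck} R. Schoen and K. Uhlenbeck, Regularity of minimizing harmonic maps into the sphere, \emph{Invent. Math.} 78 (1984), 89--100.
\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, Canberra, 1983.
\bibitem{Struwe} M. Struwe, Partial regularity for biharmonic maps, revisited, \emph{Calc. Var. Partial Differential Equations} 33 (2008), 249--262.
\bibitem{Wang} C. Wang, Stationary biharmonic maps from $\R^m$ into a Riemannian manifold, \emph{Comm. Pure Appl. Math.} 57 (2004), 419--444.
\end{thebibliography}
\end{document}
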